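\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Harm}{\mathfrak{Harm}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\cP}{\mathcal P}
\newcommand{\sM}{\mathsf M}
\newcommand{\ext}{{\textstyle\bigwedge^{k}}}

\begin{document}

\title{Generalized Steinberg representations of reductive groups\\ and harmonic cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}
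\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over a non-archimedean local field of residue characteristic $p$. We give an explicit isomorphism between the dual of every generalized Steinberg representation of $G$ and a locally defined space of harmonic cochains on the Bruhat-Tits building. The coefficients may be any module without torsion at finitely many explicit primes, none of which is $p$. For the special representations of $GL_{n+1}$ no prime is excluded, and we recover the theorem of A\"it Amrane. We show that in general some primes have to be excluded, and that the radius of our local conditions cannot be lowered.
\end{abstract}

\noindent{\bf Introduction}\medskip

Fix a non-archimedean local field $K$ whose residue field has $q$ elements and characteristic $p$. Let $G$ be the group of $K$-points of a connected reductive group of semisimple $K$-rank $n\geq1$, and let $X$ be its reduced Bruhat-Tits building. The standard parabolic subgroups $P_J$ are indexed by the subsets $J$ of $\De=\{1,\ldots,n\}$. We write $T=\De-J=\{t_1<\cdots<t_k\}$. For a commutative ring $M$, the generalized Steinberg representation attached to $J$ is
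$$
\Sp_J(M)=\frac{C^\infty(G/P_J,M)}{\sum_{t\in T}C^\infty(G/P_{J\cup\{t\}},M)}.
$$
Throughout, $L$ is an $M$-module with a linear action of $G$.

For $G=GL_{n+1}(K)$ and $J=\{1,\ldots,n-k\}$, Schneider and Stuhler \cite{SS} showed that the dual of $\Sp_J$ is the $k$-th cohomology of the Drinfeld space. De Shalit \cite{dS} described this cohomology, for $K$ of characteristic zero, by harmonic $k$-cochains on $X$. A\"it Amrane \cite[Th.~3.1]{A1} then proved, for all $K$, $M$ and $L$, that
\begin{equation}\label{AA}
\Hom_M(\Sp_J(M),L)\cong\Harm^k(M,L).
\end{equation}
This covers $n+1$ of the $2^n$ generalized Steinberg representations of $GL_{n+1}(K)$.

For other groups, the case $J=\emptyset$ goes back to Borel and Serre \cite{BS}; see \cite{A3} for an explicit form when $G$ is split adjoint and quasi-simple. For general $J$ there are descriptions of $\Sp_J$ by parahoric subgroups or Hecke modules \cite{SS,A2,OV,AHV}. We know of no analogue of (\ref{AA}) for general $J$, even when $G/P_J$ is the Grassmannian of planes in $K^4$.

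In this paper we treat all $G$ and all $J$. A point of $G/P_J$ determines $k$ Busemann functions on $X$. The wedge product of their differentials, suitably normalized, is an invariant $k$-cochain $c$ with values in $\Sp_J(\Z)$. For $k=n$ it is, up to normalization, the volume cocycle of Klingler \cite{K}. It defines a Poisson transform $\cP(\ph)=\ph\circ c$.

An apartment and a chamber of its boundary determine an explicit \emph{elementary cochain} on $X$, which plays the role of the residue of a logarithmic form in de Shalit's theory. We let $\Harm^{(r)}_J(M,L)$ be the space of $k$-cochains which are linear combinations of elementary ones on each ball of radius $r$ about a vertex. We call $\Harm_J=\Harm_J^{(2)}$ the space of \emph{harmonic cochains of type $J$}. Put
$$
\Theta=\prod_{m=1}^{2\nu}(q^m-1),
$$
where $q^\nu$ is the number of chambers opposite a given one at a fixed special vertex. For split $G$, the integer $\nu$ is the number of positive roots. Finally, call $T$ \emph{classical} if $T=\emptyset$, if $T=\De$, or if the root system is of type $A_n$ and $T$ is an initial or final segment of $\De$.\medskip

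\noindent{\bf Theorem \ref{main}.} {\it There is an integer $d\geq1$, depending only on $G$ and $J$, whose prime factors divide $\Theta$, with the following properties.
\begin{enumerate}
\item The kernel and cokernel of the $G$-equivariant map
$$\cP:\Hom_M(\Sp_J(M),L)\longrightarrow\Harm_J(M,L)$$
are killed by $d$. It is an isomorphism if $L$ has no $d$-torsion.
\item In type $A_n$, if $L$ has no $(n+1)!\,\Theta$-torsion, then $\Harm_J=\Harm_J^{(1)}$.
\item If $T$ is classical, then $d=1$, and $\Harm_J=\Harm_J^{(1)}$ for every $L$.
\end{enumerate}}

\noindent{\bf Corollary.} {\it For all $G$ and $J$, the map $\cP$ is an isomorphism when the torsion of $L$ is $p$-primary. This includes $\Z$, $\Z_p$, $\Z_\ell$, $\Z/p^m$ and all vector spaces in characteristic $0$ or $p$.}\medskip

Part 3 contains (\ref{AA}), with the same map and the same space of cochains (Proposition \ref{classical}). The strongest conceivable extension of (\ref{AA}) would allow every $L$ and use only balls of radius one. We disprove both points.
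\begin{itemize}
\item Suppose that the root system is irreducible and that $\ell$ is a prime dividing $q-1$. Then $\cP$ is injective for $L=\F_\ell$ \emph{only} if $T$ is classical (Proposition \ref{sharp1}). For $GL_4$, no other choice of map or of harmonicity conditions works for all $K$ and $L$ (Proposition \ref{sharp2}).
\item For the split group of type $F_4$ over $\F_q((t))$ and $L=\F_p$, radius one does not suffice (Proposition \ref{sharp3}).
\end{itemize}
We do not determine the exact set of primes dividing $d$. Nor do we decide whether radius one always suffices for coefficients of characteristic zero.

Section 1 presents $C^\infty(G/P_J,\Z)$ by relations attached to the panels of $X$. Section 2 constructs $c$ and defines harmonic cochains. Section 3 contains the main step, the inversion of $\cP$ on the star of a special vertex, and deduces the theorem. Section 4 gives the counterexamples.

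\section{Bruhat-Tits building and partitions of $G/P_J$}

\subsection{Bruhat-Tits building}

We refer to \cite{AB,Tits} for the standard facts recalled here. Cells are closed polysimplices, and chambers are cells of dimension $n$.\medskip

\noindent{\bf The model apartment.} Let $V$ be an apartment with origin at a special vertex. Its walls are the hyperplanes $\al+m=0$ with $\al\in\Phi$ and $m\in\Z$, for a reduced root system $\Phi\subset V^*$ \cite[VI, \S2.5]{Bou}. Let $W$ be the Weyl group, $Q$ the root lattice and $Q^*\subset V$ its dual. Let $\al_i$ and $\varpi_i$ ($i\in\De$) be the simple roots and the fundamental weights. A $W$-invariant scalar product lets us regard weights as directions in $V$.

The walls of the fundamental chamber $C_0$ are indexed by a set $\widetilde\De\supset\De$. For $i\in\widetilde\De$, let $\al_i\in\Phi$ be the gradient of the simple affine root, and let $s_i$ be the corresponding generator of the affine Weyl group $W_a$. This group acts on $V^*$ through $W$.\medskip

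\noindent{\bf Residues.} We write $\delta(C,C')\in W_a$ for the Weyl distance, and $C\sim_iC'$ if $\delta(C,C')=s_i$. A panel of type $i$ lies in $q_i+1$ chambers, where $q_i=q^{d_i}$ for an integer $d_i\geq1$. The chambers containing a given cell form a residue of some type $I\subset\widetilde\De$, and $W_I=\langle s_i:i\in I\rangle$ is finite.

Each chamber has exactly one vertex of the same type as the origin. Such vertices are said to be \emph{of type $0$}, and their residues have type $\De$. The integer $\nu$ is the sum of the $d_i$ along a reduced expression of the longest element of $W$.\medskip

\noindent{\bf Relative positions.} The compact space $Y=G/P_J$ is the set of simplices at infinity whose vertices have the types in $T$. Put
$$\la_T=\sum_{t\in T}\varpi_t,\qquad \Sigma=W\la_T\cong W/W_J.$$
Let $C$ be a chamber and $\eta\in Y$. Take an apartment containing $C$ and having $\eta$ in its boundary. Identify it with $V$, preserving types, so that $C=C_0$. Then $\eta$ lies in the direction of a unique element $\pos(C,\eta)\in\Sigma$, which does not depend on the apartment.

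Every panel of type $i$ lies in a chamber $C$ with $\langle\pos(C,\eta),\al_i\rangle\geq0$. For such a $C$ we have $\pos(C',\eta)=s_i\pos(C,\eta)$ whenever $C'\sim_iC$. Call $\la$ \emph{$I$-dominant} if $\langle\la,\al_i\rangle\geq0$ for all $i\in I$. For $C,C'$ in a residue of type $I$, induction along a minimal gallery gives
\begin{equation}\label{gate}
\pos(C,\eta)=\delta(C,C')\,\pos(C',\eta)\qquad\text{if $\pos(C',\eta)$ is $I$-dominant.}
\end{equation}

\subsection{A presentation of $C^\infty(G/P_J,\Z)$}

Let $\chi_{C,\la}$ be the characteristic function of the nonempty compact open set
$$U(C,\la)=\{\eta\in Y:\pos(C,\eta)=\la\}.$$
By the preceding paragraph, the family $\mu(C,\la)=\chi_{C,\la}$ satisfies, for every $i\in\widetilde\De$:\medskip

\noindent{\bf (R1)} if $\langle\la,\al_i\rangle=0$ and $C'\sim_iC$, then $\mu(C,\la)=\mu(C',\la)$;\smallskip

\noindent{\bf (R2)} if $\langle\la,\al_i\rangle>0$, then $\mu(C,s_i\la)=\sum_{C'\sim_iC}\mu(C',\la)$.\medskip

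\noindent Any family $\mu$ with these two properties satisfies
\begin{equation}\label{hecke}
\sum_{C'\sim_iC}\mu(C',\la)=
\begin{cases}
\mu(C,s_i\la)&\text{if }\langle\la,\al_i\rangle>0,\\
q_i\,\mu(C,\la)&\text{if }\langle\la,\al_i\rangle=0,\\
q_i\,\mu(C,s_i\la)+(q_i-1)\mu(C,\la)&\text{if }\langle\la,\al_i\rangle<0.
\end{cases}
\end{equation}
Suppose $W_I$ is finite, and write $\la=u\la^+$ with $\la^+$ $I$-dominant and $u\in W_I$ of minimal length. Iterating (R2) gives
\begin{equation}\label{split}
\mu(C,\la)=\sum_{\delta(C,C')=u}\mu(C',\la^+).
\end{equation}

The next proposition is a geometric form of the presentations in \cite[\S4]{SS} and \cite{A2,OV}, and we claim no novelty for it. We prove it in the form that we need.

\begin{prop}\label{pres}
The group $C^\infty(Y,\Z)$ is generated by the $\chi_{C,\la}$, with defining relations {\rm(R1)} and {\rm(R2)}.
\end{prop}

\begin{proof}
We may assume $T\neq\emptyset$. Let $\mu$ be a family in an abelian group satisfying (R1) and (R2). For $y\in X$ and $\eta\in Y$, let $r_{y,\eta}$ be the ray which, in an apartment containing $y$ and $\eta$, is $\tau\mapsto y+\tau\la$, where $\la\in\Sigma$ is the direction of $\eta$. As $X$ is CAT(0), local geodesics are geodesics, and
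$$\mathrm{dist}(r_{y,\eta}(\tau),r_{y',\eta}(\tau))\leq\mathrm{dist}(y,y').$$
For fixed $y$, the maps $\eta\mapsto r_{y,\eta}(\tau)$ are locally constant and together separate the points of $Y$. So each has finite image, and any locally constant function factors through one of them.

Let $\mathcal U(y,\tau)$ be the partition of $Y$ in which two points are equivalent if their rays from $y$ agree on $[0,\tau+\varepsilon]$ for some $\varepsilon>0$. If a chamber $C$ contains $r_{y,\eta}([\tau,\tau+\varepsilon])$ and $\la=\pos(C,\eta)$, then the class of $\eta$ is $U(C,\la)$. Indeed, this is the set of points whose ray from $r_{y,\eta}(\tau)$ starts with the same germ as that of $\eta$. Give this class the mass $\mu(C,\la)$. The possible chambers $C$ are connected through panels containing the germ, so the mass is well defined by (R1).

Suppose that $C$ contains $r_{y,\eta}([\tau,\tau'])$, with $\tau'>\tau$. Apply (\ref{split}), for both $\chi$ and $\mu$, to the residue of chambers containing $z=r_{y,\eta}(\tau')$. It splits $U(C,\la)$ into sets $U(C',\la^+)$. These belong to $\mathcal U(y,\tau')$, because $\la^+$ points from $z$ into $C'$, and their masses add up to $\mu(C,\la)$. Any bounded interval can be subdivided so that, on each piece, each ray from $y$ stays in one chamber. Hence the masses define an additive map $\mu_y$ on $C^\infty(Y,\Z)$. We also see that the $\chi_{C,\la}$ generate this group. The same use of (\ref{split}) shows:
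\begin{quote}
$(*)$\quad $\mu_y(\chi_{C,\la})=\mu(C,\la)$ whenever all rays from $y$ to $U(C,\la)$ pass through one point of $C$ at one time $\tau$.
\end{quote}

Now let $f\in C^\infty(Y,\Z)$ factor through $\eta\mapsto r_{y,\eta}(\tau)$, and let $Z$ be the finite image of this map. Take $y'$ so close to $y$ that $\mathrm{dist}(y,y')$ is less than half the distance between any two points of $Z$, and less than the distance from any $z\in Z$ to the chambers not containing $z$. Then each member $U(C,\la)$ of $\mathcal U(y',\tau)$ satisfies the hypothesis of $(*)$, and $f$ is constant on it. Thus $\mu_{y'}(f)=\mu_y(f)$.

Since $X$ is connected, $\mu_y$ is independent of $y$. Taking $y\in C$ and $\tau=0$ in $(*)$, we find that it sends $\chi_{C,\la}$ to $\mu(C,\la)$.
\end{proof}

From now on we write $\Sp=\Sp_J(\Z)$. Since $\Sp_J(M)=\Sp\otimes M$, we have $\Hom_M(\Sp_J(M),L)=\Hom(\Sp,L)$.

\begin{cor}\label{glue}
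Let $\ph_F\in\Hom(\Sp,L)$ be given for each panel $F$. Suppose that, for all $C$ and $\la$, the value $\ph_F(\chi_{C,\la})$ is the same for all panels $F$ of $C$. Then there is $\ph\in\Hom(\Sp,L)$ with $\ph(\chi_{C,\la})=\ph_F(\chi_{C,\la})$ whenever $F\subset C$.
\end{cor}

\begin{proof}
Each relation (R1) or (R2) involves only the chambers around one panel, so we obtain a map $\ph$ on $C^\infty(Y,\Z)$. By Proposition \ref{pres} for $J\cup\{t\}$, the subgroup $C^\infty(G/P_{J\cup\{t\}},\Z)$ is generated by functions each of which factors through some $\pos(C,\cdot)$. On such a function $\ph$ agrees with some $\ph_F$, and so vanishes.
\end{proof}

\section{Harmonic cochains and generalized Steinberg representations}

\subsection{Generalized Steinberg representations}

A function on $Y$ is \emph{degenerate} if it is a sum of locally constant functions coming from the $G/P_{J\cup\{t\}}$, $t\in T$. Degenerate functions on $\Sigma=W/W_J$ are defined in the same way. Let $\sM$ be the quotient of $\Z^\Sigma$ by the degenerate functions. Each chamber $C$ gives a map
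$$\iota_C:\sM\to\Sp,\qquad f\mapsto\sum_\la f(\la)\chi_{C,\la}.$$

For $w\in W$ put
$$z_w(f)=\sum_{u\in W_T}(-1)^{l(u)}f(wu\la_T).$$
Similarly, let $A$ be an apartment and $\xi$ a chamber of its boundary $\partial A$. Let $\xi_u\in Y$ be the face of type $T$ of the chamber of $\partial A$ at Weyl distance $u$ from $\xi$. Put
$$z_{A,\xi}(f)=\sum_{u\in W_T}(-1)^{l(u)}f(\xi_u).$$
Pairing $u$ with $us_t$ shows that these forms kill degenerate functions. They are the cycles used by Bj\"orner \cite{Bj}. The following lemma is a standard triangularity argument; compare \cite{Bj,GK,Ly}. Let $D$ be the set of $w\in W$ whose right descent set is exactly $T$.

\begin{lem}\label{cycles}
\begin{enumerate}
\item The forms $z_w$, $w\in D$, give an isomorphism $\sM\to\Z^D$.
\item The group $\Sp$ is torsion-free. On a finitely generated subgroup of $\Sp$, every $\ph\in\Hom(\Sp,L)$ agrees with a finite $L$-linear combination of the $z_{A,\xi}$.
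\end{enumerate}
\end{lem}

\begin{proof}
List the minimal representatives $w$ of $W/W_J$ by nondecreasing length. If $w\in D$, then $z_w(f)$ is $f(w\la_T)$ plus a combination of values at shorter representatives. If $w\notin D$, then $w$ is minimal in $wW_{J\cup\{t\}}$ for some $t\in T$. The characteristic function of this coset is degenerate, and is supported on $w$ and longer representatives. So the delta functions at the points of $D$ generate $\sM$, and the $z_w$ are unitriangular on them. This proves 1.

Next, let $f$ be a locally constant function on $Y$, with values in any abelian group, which is killed by all $z_{A,\xi}$. We claim that $f$ is degenerate. Suppose that $f$ vanishes on the union $Z$ of the Bruhat cells preceding $Y_w=P_\emptyset wP_J/P_J$. Both $Z$ and $Z\cup Y_w$ are closed.
\begin{itemize}
\item If $w\in D$, the $P_\emptyset$-translates of $z_w$ show that $f$ vanishes on $Y_w$.
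\item If $w\notin D$, take $t$ as above. The projection $\pi$ to $G/P_{J\cup\{t\}}$ is injective on $Y_w$, and $\pi(Y_w)\cap\pi(Z)=\emptyset$. By compactness, $f|_{Z\cup Y_w}$ comes from a locally constant function on $\pi(Z\cup Y_w)$. Extend this function to $G/P_{J\cup\{t\}}$ and subtract its pullback from $f$.
\end{itemize}
The claim follows by induction.

Thus the $z_{A,\xi}$ separate the points of $\Sp$, and those of $\Sp/\ell\Sp$ for every prime $\ell$. So $\Sp$ is torsion-free. The saturation $N$ of a finitely generated subgroup is embedded in some $\Z^r$ by finitely many of these forms, and is therefore free of finite rank. The forms separate the points of each $N/\ell N$, so they generate $\Hom(N,\Z)$. This gives 2.
\end{proof}

\subsection{The volume cochain}

Put $\varpi_T=\varpi_{t_1}\wedge\cdots\wedge\varpi_{t_k}$ and $\al_T=\al_{t_1}\wedge\cdots\wedge\al_{t_k}$. For $\la=w\la_T$, the element $\varpi(\la)=w\varpi_T$ depends only on $\la$. We have
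\begin{equation}\label{kappa}
\sum_{u\in W_T}(-1)^{l(u)}u\varpi_T=\kappa\,\al_T,\qquad
\kappa=\frac{|W_T|}{\det(\langle\al_i,\al_j^\vee\rangle)_{i,j\in T}}.
\end{equation}
Indeed, the left side is negated by each $s_t$. It is therefore divisible by each $\al_t$, and so is a multiple of $\al_T$. Pairing with $\al_{t_1}^\vee\wedge\cdots\wedge\al_{t_k}^\vee$ gives the constant. The index of connection of a root system divides the order of its Weyl group. Hence $\kappa$ and the $\varpi(\la)$ become integral once $|W|$ is inverted.

For $v\in\ext Q^*$, let $\gamma(v)\in\sM\otimes\mathbb Q$ be the class of the function $\la\mapsto\kappa^{-1}\langle\varpi(\la),v\rangle$. By (\ref{kappa}),
\begin{equation}\label{zgamma}
z_w(\gamma(v))=\langle w\al_T,v\rangle\in\Z.
\end{equation}
Lemma \ref{cycles} shows that $\gamma$ is a $W$-equivariant map $\ext Q^*\to\sM$.

Let $\si$ be an oriented $k$-cell of a chamber $C\cong C_0$, and let $V_\si\subset V$ be its direction. Let $[\si]$ be the positive generator of $\ext(Q^*\cap V_\si)$. We define
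$$c(\si)=\iota_C\gamma([\si])\in\Sp,\qquad \cP(\ph)(\si)=\ph(c(\si)).$$

There is an intrinsic formula for $c$. For $\eta\in Y$, let $b_{\eta,j}$ be the Busemann function of the vertex of type $t_j$ of $\eta$. We normalize it to increase towards that vertex, with gradient in $W\varpi_{t_j}$. In $\Sp\otimes\mathbb Q$, the element $c(\si)$ is the class of
$$\eta\mapsto\kappa^{-1}\langle db_{\eta,1}\wedge\cdots\wedge db_{\eta,k},[\si]\rangle.$$
As $\Sp$ is torsion-free, $c(\si)$ is independent of $C$. Elements of $G$ act between apartments by affine maps with linear part in $W$, so $c$ and $\cP$ are $G$-equivariant.

By Stokes' formula, $c$ becomes a cocycle when each $c(\si)$ is multiplied by the lattice volume of $\si$. In type $A_n$ all these volumes equal $1/k!$, so $c$ itself is a cocycle.

\subsection{Harmonic cochains}

A $k$-cochain is a function on oriented $k$-cells which changes sign with the orientation. The \emph{elementary cochains of type $J$} are the integer-valued cochains $h_{A,\xi}=\cP(z_{A,\xi})$, that is,
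$$h_{A,\xi}(\si)=\frac1\kappa\sum_{u\in W_T}(-1)^{l(u)}\langle db_{\xi_u,1}\wedge\cdots\wedge db_{\xi_u,k},[\si]\rangle.$$
On $A$ this is the constant form $\al_T$, built from the simple roots defined by $\xi$.

For a vertex $x$, let $B_1(x)$ be the union of the chambers containing $x$. Let $B_2(x)$ be the union of the chambers meeting $B_1(x)$.

\begin{defi}
For $r=1,2$, let $\Harm_J^{(r)}(M,L)$ be the $M[G]$-module of $L$-valued $k$-cochains whose restriction to each $B_r(x)$ is an $L$-linear combination of elementary cochains of type $J$. The elements of $\Harm_J=\Harm_J^{(2)}$ are the harmonic cochains of type $J$.
\end{defi}

By Lemma \ref{cycles}, a cochain lies in $\Harm_J^{(r)}$ if and only if, on each $B_r(x)$, it agrees with $\cP(\ph_x)$ for some $\ph_x\in\Hom(\Sp,L)$. In particular $\cP$ takes its values in $\Harm_J\subset\Harm_J^{(1)}$.

\begin{prop}\label{classical}
If $T$ is classical, then $\gamma$ is an isomorphism. For $G=GL_{n+1}(K)$ and $J=\{1,\ldots,n-k\}$, the map $\cP$ is the map $\ph\mapsto\mathfrak h_\ph$ of \cite[Prop.~3.1]{A1}.
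\end{prop}

\begin{proof}
By (\ref{zgamma}), the transpose of $\gamma$ sends $z_w$ to $w\al_T$. So it suffices to see that the $w\al_T$ generate $\ext Q$ and that $|D|=\binom nk$. This is clear for $T=\emptyset$ and $T=\De$.

In type $A_n$ we may assume by symmetry that $T=\{m,\ldots,n\}$, with $m=n-k+1$. Then $\al_T=\bigwedge_{j=m}^n(\varepsilon_j-\varepsilon_{n+1})$, and its translates contain a basis. The set $D$ consists of the $\binom nk$ permutations which increase up to position $m$ and then decrease.

For the comparison, let $\si_I$ be the standard cell with vertices $0,\varpi^\vee_{i_1},\ldots,\varpi^\vee_{i_k}$, where $i_1<\cdots<i_k$. In \cite{A1} one has $\mathfrak h_\ph(g\si_I)=\ph(g\chi_{C_IP_J})$. The decomposition \cite[Th.~2.1]{A1} says that $\chi_{C_IP_J}=\iota_{C_0}(f)$, where
$$f(w\la_T)=\prod_{a=1}^k\mathbf 1_{w(m+a)>i_a}.$$
Put $i_0=0$. Subtracting consecutive columns, we get
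$$z_w(f)=\det(\mathbf 1_{w(m+b)>i_a})_{0\leq a,b\leq k}=\langle w\al_T,[\si_I]\rangle.$$
Hence $f=\gamma([\si_I])$ in $\sM$, and $c(\si_I)=\chi_{C_IP_J}$ in $\Sp$.
\end{proof}

In this last case, Theorem \ref{main} and (\ref{AA}) show that $\Harm_J$ is de Shalit's space, since both are the image of $\cP$.

\section{Main theorem}

For a cell $F$, consider the finitely generated groups
$$\Sp(F)=\sum_{C\supset F}\iota_C(\sM)\quad\supset\quad N(F)=\sum_{C\supset F}\iota_C\gamma(\ext Q^*).$$
The $k$-faces of $C_0$ through the origin give a basis of $\ext Q^*$. So $N(F)$ is generated by the $c(\si)$ with $\si$ in a chamber containing $F$. The theorem will follow from a bound on the index of $N(F)$ in $\Sp(F)$.

\subsection{A symmetrizer on a finite building}

In this subsection $\ell$ is a prime not dividing $|W|\Theta$, and $R$ is the residue of a cell $F$, of type $I\subset\De$. Let $E$ be a finite-dimensional $\F_\ell[W_I]$-module. On functions $a:R\to E$ define, for $w\in W_I$ and $I'\subset I$,
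$$(H_wa)(C)=\sum_{\delta(C,C')=w}a(C'),\qquad \tau_w=H_w\otimes w,\qquad\Omega_{I'}=\sum_{w\in W_{I'}}\tau_w.$$
The $H_w$ satisfy the relations of the Hecke algebra, and $\tau_u\tau_v=\tau_{uv}$ when lengths add.

Let $K_i$ be the space of functions with values in $E^{s_i}$ whose sum around each panel of type $i$ is zero. Put $K_{I'}=\sum_{i\in I'}K_i$. The operator $1+\tau_{s_i}$ is diagonalizable, with eigenvalues among $1\pm q_i$, $2$ and $0$. Since $\ell\nmid2(q_i^2-1)$, its kernel is $K_i$.

The next proof uses an alternating sum identity which appears in Bo\.zejko and Speicher \cite{BoS}. The idea of locating the kernel of a braid symmetrizer by means of the full twist comes from the theory of Nichols algebras; see Fang \cite{Fa}.

\begin{prop}\label{kernel}
We have $\ker\Omega_{I'}\subset K_{I'}$ for every $I'\subset I$.
\end{prop}

\begin{proof}
We use induction on $I'$, the empty set being trivial. Let $w_0$ be the longest element of $W_{I'}$. For $I''\subset I'$, let $\Pi_{I''}$ be the sum of the $\tau_w$ over those $w\in W_{I'}$ with no left descent in $I''$. Then
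$$\Omega_{I'}=\Omega_{I''}\Pi_{I''},\qquad \Pi_{I'}=1,\qquad\sum_{I''\subset I'}(-1)^{|I''|}\Pi_{I''}=\tau_{w_0}.$$
Let $a\in\ker\Omega_{I'}$. By induction, $\Pi_{I''}a\in K_{I'}$ for $I''\neq I'$. Hence $\tau_{w_0}a\equiv\pm a$ modulo $K_{I'}$. The relation $\tau_{w_0}\tau_s=\tau_{w_0sw_0}\tau_{w_0}$ shows that $\tau_{w_0}$ preserves $K_{I'}$. So the operator $Z=\tau_{w_0}^2=H_{w_0}^2\otimes1$ preserves $K_{I'}$ and satisfies $Za\equiv a$. It also commutes with $\Omega_{I'}$.

Consider the generic Hecke algebra of $W_{I'}$, with parameters $\mathbf q^{d_i}$. By a theorem of Springer \cite[Th.~9.2.2]{GP}, the element $H_{w_0}^2$ acts in the irreducible representation attached to a character $\psi$ of $W_{I'}$ by the scalar $\mathbf q^m$, where
$$m=\sum_r d_r\Bigl(1+\frac{\psi(r)}{\psi(1)}\Bigr)\in\Z.$$
Here $r$ runs through the reflections of $W_{I'}$, and $d_r=d_i$ if $r$ is conjugate to $s_i$. Thus $0\leq m\leq2\nu$, and $m=0$ only for the sign character. The generic algebra is semisimple, so
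$$(H_{s_i}+1)\prod_{m=1}^{2\nu}(H_{w_0}^2-\mathbf q^m)=0\qquad(i\in I').$$
This identity holds over $\Z[\mathbf q]$, and so it can be specialized to $\F_\ell$.

Put $a_1=\prod_{m=1}^{2\nu}(Z-q^m)a$. Then $a_1\equiv\Theta a$ modulo $K_{I'}$, and $\Omega_{I'}a_1=0$. Moreover $a_1\in S\otimes E$, where $S$ is the space of scalar functions on which every $H_{s_i}$, $i\in I'$, acts by $-1$.

On $S\otimes E$ the operator $\Omega_{I'}$ is $1\otimes\sum_w(-1)^{l(w)}w$. Since $\ell\nmid|W|$, the kernel of this alternating sum on $E$ is $\sum_{i\in I'}(1+s_i)E=\sum_{i\in I'}E^{s_i}$. Hence $a_1\in K_{I'}$, and so $a\in K_{I'}$.
\end{proof}

A bar will denote the restriction of weights to the span of the coroots $\al_i^\vee$, $i\in I$. For an $I$-dominant $\la\in\Sigma$, put $T(\la)=\{i\in I:\langle\la,\al_i\rangle>0\}$.

\begin{cor}\label{detect}
Suppose that, for each $I$-dominant $\la\in\Sigma$, the element $\overline{\varpi(\la)}$ is either $0$ or $\overline\varpi_{T(\la)}$. Suppose also that the sets $T(\la)$ in the second case are pairwise distinct. Let $\ph:\Sp(F)\to\F_\ell$ vanish on $N(F)$. Then $\ph(\chi_{C,u\la})=0$ for all $\la$ in the second case, all $u\in W_I$ and all $C\in R$.
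\end{cor}

\begin{proof}
Let $E$ be the $k$-th exterior power of the weight lattice of the subsystem $I$, reduced modulo $\ell$. It has the basis $\overline\varpi_{T'}$, with $T'\subset I$ and $|T'|=k$. The subspace $E^{s_i}$ is spanned by those with $i\notin T'$.

By (\ref{gate}) and (\ref{split}), the sets $U(C',\la)$ partition $Y$ when $\la$ runs through the $I$-dominant elements and $C'$ through representatives of the residues of type $I-T(\la)$ in $R$. Summing over these pairs, put
$$a=\sum_{(C',\la)}\ph(\chi_{C',\la})\,\mathbf 1_{C'}\otimes\overline{\varpi(\la)}.$$
By (\ref{gate}), $(\Omega_Ia)(C)$ is the restriction of $\sum_{\la\in\Sigma}\ph(\chi_{C,\la})\varpi(\la)$. This sum is zero, because its pairing with any $v\in\ext Q^*$ is $\kappa\,\ph(\iota_C\gamma(v))=0$. So $a\in K_I$ by Proposition \ref{kernel}.

Now let $\la$ be in the second case. Consider the linear form which sums the $\overline\varpi_{T(\la)}$-coordinate over the residue of type $I-T(\la)$ containing $C'$. It kills every $K_i$, and its value on $a$ is $\ph(\chi_{C',\la})$. This value is therefore zero. We conclude by (R1) and (\ref{split}).
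\end{proof}

\subsection{Inversion on a star}

\begin{prop}\label{vertex}
Let $x$ be a vertex of type $0$. The group $\Sp(x)/N(x)$ is finite, and every prime factor of its order divides $\Theta$.
\end{prop}

\begin{proof}
The group is finitely generated. So it suffices to show that, for a prime $\ell\nmid\Theta$, every $\ph:\Sp(x)\to\F_\ell$ vanishing on $N(x)$ is zero.

$\bullet$ \underline{$\ell\neq p$.} Then $\ell\nmid|W|$. Indeed, otherwise $\ell$ divides a degree of $W$, so $\ell-1\leq|\Phi^+|\leq\nu$, and $\ell$ divides the factor $q^{\ell-1}-1$ of $\Theta$. Now apply Corollary \ref{detect} with $I=\De$. The only dominant element of $\Sigma$ is $\la_T$, so $\ph=0$.

$\bullet$ \underline{$\ell=p$.} Here $\ell$ may divide $|W|$. We look for an eigenvector of the Hecke operators, as is usual in characteristic $p$ (compare \cite{GK,Ly}). Let $\mathcal A\subset\F_p^\Sigma$ be the span of the functions $\la\mapsto\ph(\chi_{C,\la})$, for $C\ni x$. Viewed as measures on $\Sigma$, its elements kill the degenerate functions and the image of $\gamma$.

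Since $q_i=0$ in $\F_p$, formula (\ref{hecke}) shows that $\mathcal A$ is stable under the operators $\theta_i$, $i\in\De$, given by
$$\theta_i\mathbf 1_\la=\begin{cases}\mathbf 1_{s_i\la}-\mathbf 1_\la&\text{if }\langle\la,\al_i\rangle<0,\\0&\text{otherwise.}\end{cases}$$
These are simultaneously triangular when $\Sigma$ is ordered by length. So if $\mathcal A\neq0$, it contains a common eigenvector $z$, with eigenvalues $0$ or $-1$. Let $I$ be the set of $i$ with eigenvalue $-1$.

For $i\notin I$, the support of $z$ lies in the half-space $\langle\la,\al_i\rangle\geq0$. For $i\in I$, we have $z(s_i\la)=-z(\la)$, and $z$ vanishes where $\langle\la,\al_i\rangle=0$. So the support is $W_I$-stable, and its $I$-dominant elements are dominant, hence equal to $\la_T$. It follows that $I\subset T$ and that, up to a scalar,
$$z=\sum_{u\in W_I}(-1)^{l(u)}\mathbf 1_{u\la_T}.$$
If there were $t\in T-I$, then $z$ would not kill the characteristic function of $W_{J\cup\{t\}}\la_T$, because $W_I\cap W_{J\cup\{t\}}=1$. Therefore $I=T$ and $z=z_1$. By (\ref{zgamma}), $z(\gamma(v))=\langle\al_T,v\rangle$, which equals $1$ for a suitable $v$. This contradiction shows that $\mathcal A=0$.
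\end{proof}

We define $d$ to be the exponent of $\Sp(x)/N(x)$. It is the same for all vertices $x$ of type $0$, and it is prime to $p$.

\begin{prop}\label{edge}
Let $\Phi$ be of type $A_n$, and let $e$ be an edge whose vertices have consecutive types modulo $n+1$. The group $\Sp(e)/N(e)$ is finite, and every prime factor of its order divides $(n+1)!\,\Theta$.
\end{prop}

\begin{proof}
By Proposition \ref{classical} we may assume $0<k<n$. All vertices are special and all $q_i$ are equal. So after changing the origin we may assume that the residue of $e$ has type $I=\{1,\ldots,n-1\}$. Let $\ell\nmid(n+1)!\,\Theta$, and let $\ph:\Sp(e)\to\F_\ell$ vanish on $N(e)$. We show that $\ph=0$.

Put $t_0=0$, $t_{k+1}=n+1$ and $a_j=t_{j+1}-t_j$ for $0\leq j\leq k$. Identify $\Sigma$ with the set of words of length $n+1$ in which the letter $j$ occurs $a_j$ times, so that $\la_T$ is the nondecreasing word. The $I$-dominant words are $\la^0,\ldots,\la^k$, where $\la^j$ ends in $j$ and is otherwise nondecreasing. With $\overline\varpi_0=\overline\varpi_n=0$, we have
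$$\overline{\varpi(\la^j)}=\overline\varpi_{t_1}\wedge\cdots\wedge\overline\varpi_{t_j}\wedge\overline\varpi_{t_{j+1}-1}\wedge\cdots\wedge\overline\varpi_{t_k-1}.$$
This is $0$ if $a_j=1$, and $\overline\varpi_{T(\la^j)}$ if $a_j\geq2$. The sum of the indices determines $j$, so Corollary \ref{detect} applies.

Call a letter $j$ \emph{null} if $\ph(\chi_{C,\la})=0$ for all $C\supset e$ and all words $\la$ ending in $j$. We have shown that $j$ is null when $a_j\geq2$. There is such a letter, since $k<n$.

Suppose that $a_j=1$ and that a neighbouring letter $j'=j\pm1$ is null. Let $\la$ end in $j$. Consider the set of words which become equal to $\la$ when the letters $j$ and $j'$ are identified. Its characteristic function is degenerate, and all its members other than $\la$ end in $j'$. Hence $j$ is null. It follows that every letter is null.
\end{proof}

\subsection{The isomorphism}

\begin{theo}\label{main}
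Let $d$ be as above, so that its prime factors divide $\Theta$.
\begin{enumerate}
\item The kernel and cokernel of the $M[G]$-homomorphism
$$\cP:\Hom_M(\Sp_J(M),L)\longrightarrow\Harm_J(M,L)$$
are killed by $d$. It is an isomorphism if $L$ has no $d$-torsion.
\item If $\Phi$ is of type $A_n$ and $L$ has no $(n+1)!\,\Theta$-torsion, then $\Harm_J(M,L)=\Harm_J^{(1)}(M,L)$.
\item If $T$ is classical, then $d=1$, and $\Harm_J(M,L)=\Harm_J^{(1)}(M,L)$ for every $L$.
\end{enumerate}
\end{theo}

\begin{proof}
1. If $\cP(\ph)=0$, then $d\ph$ vanishes on $\Sp(x)$ for every vertex $x$ of type $0$. These subgroups generate $\Sp$, so $d\ph=0$.

Let $h\in\Harm_J$. For each panel $F$, choose a vertex $y\in F$ and $\ph_F\in\Hom(\Sp,L)$ with $\cP(\ph_F)=h$ on $B_2(y)$. Let $C\supset F$ be a chamber and $x$ its vertex of type $0$. Then $B_1(x)\subset B_2(y)$, so the restriction of $\ph_F$ to $N(x)$ is determined by $h$. Thus $d\ph_F(\chi_{C,\la})$ is the same for all panels $F$ of $C$. Corollary \ref{glue} gives $\ph$ with $\cP(\ph)=dh$.

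If $L$ has no $d$-torsion, then $\cP$ is injective, and the $\ph_F$ themselves satisfy the hypothesis of Corollary \ref{glue}. We then get $\ph$ with $\cP(\ph)=h$.

2. Let $h\in\Harm_J^{(1)}$. For each vertex $y$, choose $\ph_y$ with $\cP(\ph_y)=h$ on $B_1(y)$. Let $e$ be an edge whose vertices $y,y'$ have consecutive types. Then $\ph_y=\ph_{y'}$ on $N(e)$, and hence on $\Sp(e)$ by Proposition \ref{edge}. Such edges connect all the vertices of a chamber $C$. So $\ph_y(\chi_{C,\la})$ is the same for all vertices $y$ of $C$. Apply Corollary \ref{glue}, taking for $\ph_F$ any $\ph_y$ with $y\in F$. It shows that $h$ lies in the image of $\cP$.

3. By Proposition \ref{classical}, $N(F)=\Sp(F)$ for every cell $F$. So $d=1$. In the notation of 2, the $\ph_y$ with $y\in C$ agree on $N(C)=\Sp(C)$, and we conclude in the same way.
\end{proof}

\begin{rem}
The theorem gives conditions close to those of de Shalit. For simplicity let $L$ be a $\mathbb Q$-vector space. Consider the $k$-cells $\tau$ whose residue has type $J$. Each contains one vertex of type $0$. If $C$ contains that vertex, put $\pos(C,\tau)=\delta(C,C')\la_T$ for any chamber $C'\supset\tau$. For an $L$-valued function $\rho$ on these cells, put $\mu(C,\la)=\sum_{\pos(C,\tau)=\la}\rho(\tau)$. By Proposition \ref{pres} and Theorem \ref{main}, a cochain $h$ is harmonic if and only if there is a function $\rho$, necessarily unique, such that:
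\begin{enumerate}
\item[(a)] the sum of $\rho(\tau)$, over the $\tau$ containing a given $(k-1)$-cell through a vertex of type $0$, is zero;
\item[(b)] $h(\si)=\kappa^{-1}\sum_\la\mu(C,\la)\langle\varpi(\la),[\si]\rangle$ for $\si\subset C$;
\item[(c)] $\mu$ satisfies (R1) and (R2) for $i\in\widetilde\De-\De$.
\end{enumerate}
Conditions (a) and (b) are the analogues of (HC2) and (HC3) in \cite{A1}.
\end{rem}

\section{Necessity of the hypotheses}

\subsection{The coefficients}

\begin{lem}\label{tight}
If $\Phi$ is irreducible and $T$ is not classical, then the transpose $\gamma^*:\Hom(\sM,\Z)\to\ext Q$ is not injective.
\end{lem}

\begin{proof}
By a theorem of Steinberg, $\ext V^*$ is an irreducible representation of $W$ \cite[Th.~5.1.4]{GP}. So $\gamma^*$ is rationally surjective. It is therefore injective if and only if $|D|=\binom nk$, and also if and only if the $w\al_T$, $w\in D$, are linearly independent. In that case call the colouring $(T,J)$ of the Dynkin diagram \emph{tight}.

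By the first criterion and the bijection $w\mapsto w_0w$, tightness is preserved by exchanging the colours. By the second, it is preserved by deleting a leaf which lies in $J$. Hence it passes to all connected subdiagrams. We note two special cases.
\begin{itemize}
\item If $k=1$, tightness means $|\Sigma|=n+1$. Then $\Sigma$ is the vertex set of a simplex, on which the reflections act as transpositions. So the diagram is $A_n$ and $T$ is an end node.
\item If the diagram is $A_m$ with $m\geq3$, and $T$ consists of its two ends, then $|D|=m^2-m-1>\binom m2$. This colouring is not tight.
\end{itemize}
Now take a tight colouring in which both colours occur, and let $\Gamma$ be a monochromatic component. By the first case, $\Gamma$ together with any adjacent node is a simply laced path ending in that node. By the second case, $\Gamma$ has only one adjacent node. So there are exactly two components, and they form a diagram $A_n$. Thus $T$ is classical.
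\end{proof}

\begin{prop}\label{sharp1}
Let $\Phi$ be irreducible, and let $\ell$ be a prime dividing $q-1$. Then $\cP$ is injective on $\Hom(\Sp,\F_\ell)$ if and only if $T$ is classical.
\end{prop}

\begin{proof}
One direction is part of Theorem \ref{main}. Suppose that $T$ is not classical. Reduce a primitive element of $\ker\gamma^*$ modulo $\ell$. This gives a nonzero measure $z:\Sigma\to\F_\ell$ which kills the degenerate functions and the image of $\gamma$. Put $\mu(C,\la)=z(\delta(C_0,C)\la)$.

Relation (R1) is clear. Let $w=\delta(C_0,C)$. The elements $\delta(C_0,C')$ for $C'\sim_iC$ are either $q_i$ copies of $ws_i$, or one copy of $ws_i$ and $q_i-1$ copies of $w$. Since $q_i=1$ in $\F_\ell$, relation (R2) follows.

Proposition \ref{pres} now gives a nonzero linear form on $C^\infty(Y,\Z)$. Each $\mu(C,\cdot)$ is a $W$-translate of $z$. So this form kills the degenerate functions and every $c(\si)$.
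\end{proof}

\begin{prop}\label{sharp2}
Let $G=GL_4(K)$ and $J=\{1,3\}$, and let $\ell\geq5$ be a prime dividing $q-1$. There is an $\F_\ell[G]$-module $L$ such that $\Hom(\Sp,L)$ has no $G$-equivariant embedding into the space of $L$-valued $1$-cochains.
\end{prop}

\begin{proof}
Let $L$ be the quotient of $\Sp/\ell\Sp$ by the span of the $c(\si)$. It is nonzero by Proposition \ref{sharp1}, so the quotient map is a nonzero invariant element of $\Hom(\Sp,L)$. We show that every invariant cochain $h$ is zero.

Let $\si$ be an edge of a chamber $C$. The vector $h(\si)$ is fixed by the pro-$p$ Iwahori subgroup of $C$, whose orbits on $Y$ are the $U(C,\la)$. By averaging, it lies in the image $L_C$ of $\iota_C$.

The space $L_C$ is a quotient of $\sM/(\ell\sM+\mathrm{im}\,\gamma)$, the space of functions on the $2$-subsets of $\{1,2,3,4\}$ modulo affine functions. This is the irreducible representation of $S_4$ of dimension two. By (\ref{hecke}),
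$$\sum_{C'\sim_iC}\iota_{C'}(f)\equiv\iota_C(s_if)\pmod\ell.$$
The kernel of $\iota_C:\sM\to L$ is independent of $C$, so it is $S_4$-stable. Hence $L_C$ is that irreducible representation. The same formula shows that $h(\si)$ is fixed by $s_i$ whenever $\si$ lies in the panel of type $i$ of $C$.

If the vertices of $\si$ have consecutive types, these reflections generate a group $S_3$, which fixes no nonzero vector of $L_C$. Otherwise $\si$ is reversed by an element of $G$ which stabilizes $C$ and acts on $\Sigma$ by a double transposition. Such an element acts trivially on $L_C$, so $h(\si)=-h(\si)$. In both cases $h(\si)=0$.
\end{proof}

\subsection{The radius}

\begin{prop}\label{sharp3}
Let $G$ be split of type $F_4$ over $\F_q((t))$, and let $T=\{2\}$ in the numbering of \cite{Bou}. Then $\Harm^{(1)}_J(\Z,\F_p)\neq\Harm_J(\Z,\F_p)$.
\end{prop}

\begin{proof}
In the coordinates of \cite{Bou},
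\begin{gather*}
\al_0=-\varepsilon_1-\varepsilon_2,\qquad\al_1=\varepsilon_2-\varepsilon_3,\qquad\al_2=\varepsilon_3-\varepsilon_4,\\
\al_3=\varepsilon_4,\qquad\al_4=\tfrac12(\varepsilon_1-\varepsilon_2-\varepsilon_3-\varepsilon_4).
\end{gather*}
The set $\Sigma\subset Q$ consists of the signed permutations of $\varpi_2=(2,1,1,0)$, and $\kappa=1$. An element $\ph\in\Hom(\Sp,\F_p)$ is a measure on $Y$ of total mass zero. On a chamber $C$, its transform is the constant form $\sum_\la\ph(\chi_{C,\la})\la$.

The building $X$ is one half of the twin building of the group over $\F_q[t,t^{-1}]$; see \cite{Ab}. The codistance from a chamber of the other half maps the chambers of $X$ onto $W_a$. Around a panel of type $i$ it takes two values $w$ and $ws_i$, and it takes the longer one exactly once.

Let $m(C)\in\F_p$ be $1$ if the codistance of $C$ lies in $\langle s_i:i\neq2\rangle$, and $0$ otherwise. Then $m\neq0$, and $m(C)$ depends only on the vertex of type $2$ of $C$. The sum of $m$ around a panel of type $2$ is $0$ or $q$, hence zero. In terms of Hecke operators, $H_{s_2}m=-m$, and $H_{s_i}m=qm=0$ for $i\neq2$. Therefore $H_wm=0$ for $w\neq1,s_2$.

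For an edge $\si\subset C$, put $h(\si)=m(C)\langle\al_2,[\si]\rangle$. This is well defined, since the pairing vanishes unless $\si$ contains the vertex of type $2$.

We first show that $h\in\Harm_J^{(1)}$. Let $y$ be a vertex of type $j$. Let $\la\in\Sigma$ satisfy $\langle\la,\al_i\rangle\geq0$ for all $i\neq j$. Define a measure $\ph_\la$ by placing the mass $m(C')$ at one point of $U(C',\la)$, for each chamber $C'\ni y$. By (\ref{gate}), its image under $\pos(C,\cdot)$, for $C\ni y$, is
\begin{equation}\label{f4}
\sum_{w}(H_wm)(C)\,\mathbf 1_{w\la}=\begin{cases}m(C)(\mathbf 1_\la-\mathbf 1_{s_2\la})&\text{if }j\neq2,\\ m(C)\mathbf 1_\la&\text{if }j=2,\end{cases}
\end{equation}
where $w$ runs through $\langle s_i:i\neq j\rangle$. For $j=0,1,3,4$ take, respectively,
$$\la=(2,1,1,0),\quad(1,-2,1,0),\quad(0,-1,-1,-2),\quad(-2,1,1,0).$$
Each satisfies the required inequalities, and $\la-s_2\la=\al_2$. So $\ph_\la$ has mass zero, and $\cP(\ph_\la)=h$ on $B_1(y)$. For $j=2$, use the identity
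$$(-2,-1,-1,0)-(0,-1,-2,1)+(1,-1,-2,0)-(-1,-1,-2,0)=\al_2.$$
These four vectors satisfy the required inequalities. The corresponding alternating sum of the $\ph_\la$ has mass zero, and its transform is $h$ on $B_1(y)$. Thus $h\in\Harm_J^{(1)}$.

Suppose now that $h\in\Harm_J$. By Theorem \ref{main}, $h=\cP(\ph)$ for some $\ph$. By Proposition \ref{vertex}, $\ph$ agrees on $\Sp(x)$ with the measure just constructed at $x$, for each vertex $x$ of type $0$. So (\ref{f4}) gives
$$\ph(\chi_{C,\la})=m(C)(\mathbf 1_{\varpi_2}-\mathbf 1_{s_2\varpi_2})(\la)\qquad\text{for all }C\text{ and }\la.$$
Apply (R2) with $i=0$ and $\la=s_0\varpi_2=(-1,-2,1,0)$. It gives $m(C)=0$ for every $C$, a contradiction.
\end{proof}

\end{document}
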